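\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The Gromov boundary of finite type domains in $\mathbb{C}^2$]{A short proof of the bi-H\"older equivalence of the Euclidean and Gromov boundaries of finite type domains in $\mathbb{C}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Pu and Wang showed that the Euclidean boundary of a smoothly bounded pseudoconvex domain of finite type in $\mathbb{C}^2$ is bi-H\"older equivalent to its Gromov boundary for the Kobayashi distance. We give a short proof, in which one inequality comes from an integration along a curve and the other from an induction along a normal line. No auxiliary metric, geodesic or quasi-isometry is used, and one of the two exponents is explicit.
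\end{abstract}
\maketitle

\section{Introduction}

It is an old question in complex analysis whether a map between two domains extends to their boundaries, and how regular the extension is. For quasi-isometries of the Kobayashi distance $d_K$ the question can be approached through Gromov hyperbolicity. Such maps act on Gromov boundaries in a bi-H\"older way \cite{BS}, so what remains is to compare the Gromov boundary of a domain with the Euclidean one.

Balogh and Bonk \cite{BB} carried this out for strictly pseudoconvex domains. Hyperbolicity and a topological identification of the two boundaries are due to Zimmer \cite{Z16} for smooth convex domains of finite type, and to Fiacchi \cite{F} for smooth pseudoconvex domains of finite type in $\mathbb{C}^2$. In the convex case the identification is bi-H\"older \cite{Z22,LWZ}. Liu, Pu and Wang \cite[Theorem 1.1]{LPW} proved the same in $\mathbb{C}^2$.

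\bigskip
Our purpose is to give a short proof of their theorem, in the following form.

\begin{thm}\label{main}
Let $\Omega\subset\mathbb{C}^2$ be a smoothly bounded pseudoconvex domain of finite D'Angelo type, and let $\rho_G$ be any visual metric on the Gromov boundary $\partial_G\Omega$ of $(\Omega,d_K)$. Then the identity of $\Omega$ extends to a homeomorphism $\overline\Omega\to\Omega\cup\partial_G\Omega$, whose restriction
\[
(\partial\Omega,|\cdot|)\longrightarrow(\partial_G\Omega,\rho_G)
\]
is bi-H\"older. More precisely, if $m$ is the maximal type of $\partial\Omega$ and $\epsilon$ is the parameter of $\rho_G$, then for some $\alpha>0$
\begin{equation}\label{holder}
|a-b|^{\epsilon m/2}\lesssim\rho_G(a,b)\lesssim|a-b|^{\epsilon\alpha},\qquad a,b\in\partial\Omega.
\end{equation}
\end{thm}

We deduce it from an estimate of the Gromov product that holds in every dimension. Let $K$ be the Kobayashi metric and $\delta$ the Euclidean distance to $\partial\Omega$, and put
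\[
D(x,y)=|x-y|+\delta(x)+\delta(y).
\]

\begin{thm}\label{prod}
Let $\Omega\subset\mathbb{C}^n$ be a bounded domain with $C^2$ boundary such that $(\Omega,d_K)$ is Gromov hyperbolic, and let $\omega\in\Omega$. Assume that there are $m\geq1$ and $\alpha,C_1,C_2>0$ such that, for all $z\in\Omega$ and $X\in\mathbb{C}^n$,
\begin{align}
d_K(\omega,z)&\geq\alpha\log\frac1{\delta(z)}-C_1,\label{growth}\\
K(z,X)&\geq\frac{C_2|X|}{\delta(z)^{1/m}}.\label{power}
\end{align}
Then
\begin{equation}\label{two}
D(x,y)^{m/2}\lesssim e^{-(x|y)_\omega}\lesssim D(x,y)^{\alpha},\qquad x,y\in\Omega.
\end{equation}
\end{thm}

The proof in \cite{LPW} estimates separately the three distances that make up a Gromov product. Their logarithmic terms have to cancel, so the upper and lower bounds must have the same leading coefficient. To arrange this, the authors build a Catlin-type metric whose normal coefficient is exactly one. They estimate its distance by a dyadic decomposition of curves, following \cite{BB}, and return to $d_K$ through the quasi-isometry invariance of hyperbolicity and of the visual boundary. In Theorem \ref{prod} any positive $\alpha$ will do. We can therefore work with $d_K$ itself, and none of these steps is needed.

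\begin{rmk}
The result closest to Theorem \ref{prod} is due to Sarkar \cite[Section 6]{S1}. He proves an estimate of the shape \eqref{two} for Gromov hyperbolic $\mathbb{C}$-convex domains with Lipschitz boundary, and obtains the exponent $m/2$ for smooth ones of finite type. The domains of Theorem \ref{main} need not be $\mathbb{C}$-convex. In \cite{S2} he uses conditions like \eqref{growth} and \eqref{power} to extend quasi-isometries. Finer descriptions of finite type domains in $\mathbb{C}^2$, which also reprove hyperbolicity, are given by Li, Pu and Wang \cite{LiPW} through a sharper distance estimate, and by Guo and Wang \cite{GW} through uniform spaces.
\end{rmk}

\begin{rmk}
The devices we combine have known origins. The integration in Step 1 of Section \ref{sec3} is a version of the visibility argument of Bharali and Zimmer \cite{BZ}; compare \cite{NO} and \cite[Chapter 4]{BHK}. The induction in Step 2 is a one-sided form of the chain argument by which visual metrics are constructed \cite[Chapter III.H.3]{BH}. The passage through two points on normal lines in Step 3 goes back to Forstneri\v{c} and Rosay \cite{FR} and also appears in \cite{LPW}.
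\end{rmk}

Apart from textbook facts we quote two theorems, both of which are also inputs of \cite{LPW}. The first gives meaning to the visual metric in Theorem \ref{main}.

\begin{thm}[{Fiacchi \cite[Theorem 1.1]{F}}]\label{fia}
If $\Omega\subset\mathbb{C}^2$ is a smoothly bounded pseudoconvex domain of finite type, then $(\Omega,d_K)$ is Gromov hyperbolic.
\end{thm}

We do not use Fiacchi's identification of the two boundaries. To state the second theorem, let $r$ be a smooth defining function of such a domain, and let $\xi\in\partial\Omega$. Number the coordinates so that $r_{z_2}(\xi)\ne0$. Near $\xi$ put
\begin{gather*}
L_1=\frac{\partial}{\partial z_1}-\frac{r_{z_1}}{r_{z_2}}\frac{\partial}{\partial z_2},\qquad L_2=\frac{\partial}{\partial z_2},\\
A_l=\max_{j,k\geq1,\ j+k=l}\big|L_1^{j-1}\bar L_1^{k-1}\,\partial\bar\partial r(L_1,\bar L_1)\big|.
\end{gather*}
The functions $A_l$ are continuous, and the type $m_\xi$ of $\xi$ is the least $l$ with $A_l(\xi)\neq0$ (see \cite{C}). In particular the type is locally bounded, so it has a maximum on $\partial\Omega$.

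\begin{thm}[{Catlin \cite[Theorem 1]{C}}]\label{cat}
On some neighborhood $U$ of $\xi$,
\[
K(z,b_1L_1+b_2L_2)\asymp\frac{|b_2|}{|r(z)|}+|b_1|\sum_{l=2}^{m_\xi}\Big(\frac{A_l(z)}{|r(z)|}\Big)^{1/l},\qquad z\in\Omega\cap U,\quad b_1,b_2\in\mathbb{C}.
\]
\end{thm}

We need only the lower bound, and in it only the first and last terms.

\bigskip
Section \ref{sec2} fixes notation and records two simple lemmas on the Kobayashi metric. Theorem \ref{prod} is proved in Section \ref{sec3}, and Theorem \ref{main} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
Throughout, $\Omega\subset\mathbb{C}^n$ is a bounded domain with $C^2$ boundary and $\omega\in\Omega$ is a base point. We abbreviate
\[
h(z)=d_K(\omega,z).
\]
The relation $f\lesssim g$ means $f\leq Cg$ with $C$ independent of the variable points and vectors, and $f\asymp g$ means $f\lesssim g\lesssim f$. The symbols $\vee$ and $\wedge$ stand for maximum and minimum, and $B(z,t)$ is an open Euclidean ball.

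\subsection{Normal lines}
Let $\vec n$ be the outer unit normal of $\partial\Omega$, and write $p_t=p-t\vec n(p)$ for $p\in\partial\Omega$. Since $\partial\Omega$ is compact and $C^2$, there is $R>0$ with
\begin{equation}\label{ball}
B(p_R,R)\subset\Omega,\qquad|\vec n(p)-\vec n(q)|\leq|p-q|/R\qquad(p,q\in\partial\Omega).
\end{equation}
Thus $\delta(p_t)=t$ for $0<t\leq R$. Every $z\in\Omega$ equals $p_{\delta(z)}$, where $p$ is a boundary point nearest to $z$.

\subsection{The Kobayashi metric}
The distance $d_K(x,y)$ is the infimum of $\int_0^1K(\gamma,\gamma')\,du$ over piecewise $C^1$ curves $\gamma$ in $\Omega$ from $x$ to $y$. It induces the Euclidean topology on $\Omega$, and holomorphic maps do not increase it. On the unit disc $\mathbb{D}$ it is normalized by $d_K(0,\zeta)=\frac12\log\frac{1+|\zeta|}{1-|\zeta|}$.

\begin{lemma}\label{upper}
For $p,q\in\partial\Omega$, $0<s\leq t\leq R$ and $z\in\Omega$:
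\begin{enumerate}
\item[(a)] $d_K(p_s,p_t)\leq\frac12\log(2t/s)$;
\item[(b)] $d_K(p_t,q_t)\leq1$ if $|p-q|\leq t/4$;
\item[(c)] $\delta(z)\lesssim e^{-2h(z)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\zeta\mapsto p_R+R\zeta\vec n(p)$ sends $\mathbb{D}$ into $\Omega$ and $1-t/R$ to $p_t$. Hence $d_K(p_s,p_t)\leq\frac12\log\frac{t(2R-s)}{s(2R-t)}\leq\frac12\log\frac{2t}{s}$.

(b) By \eqref{ball}, $|p_t-q_t|\leq2|p-q|\leq t/2$. An affine disc of radius $t$ centered at $p_t$ and passing through $q_t$ lies in $\Omega$, so $d_K(p_t,q_t)\leq\frac12\log3$.

(c) The function $h$ is bounded on the compact set $\{\delta\geq R\}$. Any other point is of the form $p_s$ with $s<R$, and (a) gives $h(p_s)\leq h(p_R)+\frac12\log(2R/s)$.
\end{proof}

\begin{lemma}\label{lower}
A domain as in Theorem \ref{main} satisfies \eqref{growth} for some $\alpha>0$, and \eqref{power} with $m$ the maximal type.
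\end{lemma}

\begin{proof}
Shrink $U$ in Theorem \ref{cat} so that $A_{m_\xi}\gtrsim1$, $|r|\leq1$ and $L_1$ is bounded on $U$. For $X=b_1L_1+b_2L_2$ we have $|X|\lesssim|b_1|+|b_2|$, and $|\partial r(X)|\lesssim|b_2|$ because $L_1r=0$. As $m_\xi\leq m$, Theorem \ref{cat} gives
\begin{equation}\label{crude}
K(z,X)\gtrsim\frac{|\partial r(X)|}{|r(z)|}+\frac{|X|}{|r(z)|^{1/m}}
\end{equation}
on $\Omega\cap U$. Finitely many such $U$ cover $\partial\Omega$. On the compact remainder of $\Omega$, \eqref{crude} follows from $K(z,X)\geq|X|/\operatorname{diam}\Omega$. Since $|r|\asymp\delta$, the second term gives \eqref{power}. The first gives $\big|\frac{d}{du}\log|r(\gamma(u))|\big|\lesssim K(\gamma,\gamma')$ along any curve $\gamma$. Integrating from $\omega$ to $z$ yields $\log|r(\omega)/r(z)|\lesssim h(z)$, and hence \eqref{growth}.
\end{proof}

\subsection{Gromov hyperbolicity}
See \cite[Chapter III.H]{BH} for the notions in this subsection. The Gromov product is $(x|y)=(x|y)_\omega=\frac12\big(h(x)+h(y)-d_K(x,y)\big)$. By the triangle inequality,
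\begin{equation}\label{triv}
0\vee\big(h(x)-d_K(x,y)\big)\leq(x|y)\leq h(x)\wedge h(y).
\end{equation}
If $(\Omega,d_K)$ is Gromov hyperbolic, there is $\kappa>0$ such that
\begin{equation}\label{hyp}
(x|y)\geq\big((x|z)\wedge(z|y)\big)-\kappa,\qquad x,y,z\in\Omega.
\end{equation}

We call $\{x_i\}$ a Gromov sequence if $(x_i|x_j)\to\infty$ as $i,j\to\infty$. Two such sequences $\{x_i\}$, $\{y_i\}$ are equivalent if $(x_i|y_i)\to\infty$, and the equivalence classes form $\partial_G\Omega$. The product extends to $\Omega\cup\partial_G\Omega$ as the infimum of $\liminf(x_i|y_i)$ over representing sequences, a point of $\Omega$ being represented by the constant sequence. The sets $\{x:(x|b)>T\}$, $T>0$, form a neighborhood basis at $b\in\partial_G\Omega$. A metric $\rho_G$ on $\partial_G\Omega$ is visual with parameter $\epsilon>0$ if $\rho_G(a,b)\asymp e^{-\epsilon(a|b)_\omega}$ for some base point $\omega$.

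\section{Estimate of the Gromov product}\label{sec3}

This section contains the proof of Theorem \ref{prod}, which we recall.

\begin{thm}[= Theorem \ref{prod}]
If $\Omega$ satisfies \eqref{growth}, \eqref{power} and \eqref{hyp}, then
\[
D(x,y)^{m/2}\lesssim e^{-(x|y)}\lesssim D(x,y)^\alpha,\qquad x,y\in\Omega.
\]
\end{thm}

\begin{proof}
\emph{Step 1: the left inequality.} By \eqref{power} and Lemma \ref{upper}(c),
\[
|X|\lesssim e^{-2h(z)/m}K(z,X).
\]
Join $x$ to $y$ by a piecewise $C^1$ curve $\gamma:[0,1]\to\Omega$ of Kobayashi length $\ell\leq d_K(x,y)+1$. Let $s=s(u)$ be the Kobayashi length of $\gamma|_{[0,u]}$, and put $s_0=\frac12(h(x)-h(y)+\ell)$. The triangle inequality, applied from both ends of $\gamma$, gives
\begin{align*}
h(\gamma(u))&\geq\big(h(x)-s\big)\vee\big(h(y)-\ell+s\big)\\
&=\tfrac12\big(h(x)+h(y)-\ell\big)+|s-s_0|\geq(x|y)-\tfrac12+|s-s_0|.
\end{align*}
Since $ds=K(\gamma,\gamma')\,du$, we obtain
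\[
|x-y|\leq\int_0^1|\gamma'|\,du\lesssim e^{-2(x|y)/m}\int_{\mathbb{R}}e^{-2|s-s_0|/m}\,ds=m\,e^{-2(x|y)/m}.
\]
Also $\delta(x)+\delta(y)\lesssim e^{-2(x|y)}\leq e^{-2(x|y)/m}$, by Lemma \ref{upper}(c) and \eqref{triv}. Hence $D(x,y)\lesssim e^{-2(x|y)/m}$.

\medskip
\emph{Step 2: two points on one normal line.} Put
\[
\theta=e^{-\kappa/\alpha},\qquad\phi(t)=\alpha\log\frac1t-C_1-\frac12\log\frac2\theta,
\]
so that $\phi(\theta t)=\phi(t)+\kappa$. Let $p\in\partial\Omega$ and $0<t\leq R$. By \eqref{triv}, \eqref{growth} and Lemma \ref{upper}(a),
\begin{equation}\label{one}
(p_t|p_s)\geq h(p_t)-d_K(p_t,p_s)\geq\phi(t)\qquad\text{if }\theta t\leq s\leq t.
\end{equation}
We claim that
\begin{equation}\label{all}
(p_t|p_s)\geq\phi(t)-\kappa\qquad\text{whenever }0<s\leq t\leq R.
\end{equation}
We argue by induction on the least integer $N\geq1$ with $s\geq\theta^Nt$. For $N=1$ use \eqref{one}. For $N>1$, the induction hypothesis applies to the pair $(s,\theta t)$ and gives
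\[
(p_{\theta t}|p_s)\geq\phi(\theta t)-\kappa=\phi(t).
\]
By \eqref{one} we also have $(p_t|p_{\theta t})\geq\phi(t)$. Now \eqref{hyp} yields \eqref{all}.

\medskip
\emph{Step 3: the right inequality.} Put $t=4D(x,y)$. If $t>R$, the inequality follows from $(x|y)\geq0$. Otherwise write $x=p_{\delta(x)}$ and $y=q_{\delta(y)}$ with $p,q\in\partial\Omega$. Then $|p-q|\leq D(x,y)=t/4$, so \eqref{triv}, \eqref{growth} and Lemma \ref{upper}(b) give
\[
(p_t|q_t)\geq h(p_t)-1\geq\phi(t)-1.
\]
By \eqref{all}, both $(x|p_t)$ and $(q_t|y)$ are at least $\phi(t)-\kappa$. Using \eqref{hyp} twice, we get
\[
(x|y)\geq\big((x|p_t)\wedge(p_t|q_t)\wedge(q_t|y)\big)-2\kappa\geq\phi(t)-1-3\kappa.
\]
Thus $e^{-(x|y)}\lesssim t^\alpha\lesssim D(x,y)^\alpha$.
\end{proof}

\section{Boundary extension of the identity}\label{sec4}

It remains to let $x$ and $y$ go to the boundary.

\begin{thm}[= Theorem \ref{main}]
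For a smoothly bounded pseudoconvex domain $\Omega\subset\mathbb{C}^2$ of finite type, the identity extends to a homeomorphism $\overline\Omega\to\Omega\cup\partial_G\Omega$, and every visual metric $\rho_G$ satisfies \eqref{holder}.
\end{thm}

\begin{proof}
Let $\omega$ be the base point of $\rho_G$. By Theorem \ref{fia} and Lemma \ref{lower}, Theorem \ref{prod} applies.

By \eqref{two}, $\{x_i\}$ is a Gromov sequence exactly when $D(x_i,x_j)\to0$, that is, when it converges to a point of $\partial\Omega$. Two Gromov sequences are equivalent exactly when $D(x_i,y_i)\to0$, that is, when they have the same Euclidean limit. Every point of $\partial\Omega$ is such a limit. This gives a bijection between $\partial\Omega$ and $\partial_G\Omega$, by which we identify the two sets.

Let $a\in\overline\Omega$ and $b\in\partial\Omega$. Along any representing sequences, $D(x_i,y_i)$ tends to $|a-b|+\delta(a)$, which lies between $|a-b|$ and $2|a-b|$. Hence \eqref{two} gives
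\[
|a-b|^{m/2}\lesssim e^{-(a|b)}\lesssim|a-b|^\alpha.
\]
So $b$ has the same neighborhoods in both topologies. The topologies also agree on $\Omega$, and the extension is a homeomorphism. Finally, taking $a\in\partial\Omega$ and raising to the power $\epsilon$ gives \eqref{holder}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} Z. M. Balogh and M. Bonk, \emph{Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains}, Comment. Math. Helv. \textbf{75} (2000), 504--533.

\bibitem{BZ} G. Bharali and A. Zimmer, \emph{Goldilocks domains, a weak notion of visibility, and applications}, Adv. Math. \textbf{310} (2017), 377--425.

\bibitem{BHK} M. Bonk, J. Heinonen and P. Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).

\bibitem{BS} M. Bonk and O. Schramm, \emph{Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. \textbf{10} (2000), 266--306.

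\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Grundlehren Math. Wiss. 319, Springer, Berlin, 1999.

\bibitem{C} D. W. Catlin, \emph{Estimates of invariant metrics on pseudoconvex domains of dimension two}, Math. Z. \textbf{200} (1989), 429--466.

\bibitem{F} M. Fiacchi, \emph{Gromov hyperbolicity of pseudoconvex finite type domains in $\mathbb{C}^2$}, Math. Ann. \textbf{382} (2022), 37--68.

\bibitem{FR} F. Forstneri\v{c} and J.-P. Rosay, \emph{Localization of the Kobayashi metric and the boundary continuity of proper holomorphic mappings}, Math. Ann. \textbf{279} (1987), 239--252.

\bibitem{GW} C.-Y. Guo and H.-Y. Wang, \emph{Gromov hyperbolicity of the Kobayashi distance via uniform spaces}, arXiv:2612.10583.

\bibitem{LiPW} H. Li, X. Pu and L. Wang, \emph{The Kobayashi metric and Gromov hyperbolicity on pseudoconvex domains of finite type in $\mathbb{C}^2$}, arXiv:2306.12140.

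\bibitem{LPW} J. Liu, X. Pu and H. Wang, \emph{Bi-H\"older extensions of quasi-isometries on pseudoconvex domains of finite type in $\mathbb{C}^2$}, J. Geom. Anal. \textbf{33} (2023), Paper No. 152; arXiv:2301.06411.

\bibitem{LWZ} J. Liu, H. Wang and Q. Zhou, \emph{Bi-H\"older extensions of quasi-isometries on complex domains}, J. Geom. Anal. \textbf{32} (2022), Paper No. 38.

\bibitem{NO} N. Nikolov and A. Y. \"Okten, \emph{Strongly Goldilocks domains, quantitative visibility, and applications}, arXiv:2206.08344.

\bibitem{S1} A. D. Sarkar, \emph{Gromov hyperbolicity, finite type, and subellipticity on $\mathbb{C}$-convex domains}, arXiv:2610.10445.

\bibitem{S2} A. D. Sarkar, \emph{Bi-H\"older extensions of quasi-isometries of invariant metrics}, arXiv:2612.33183.

\bibitem{Z16} A. Zimmer, \emph{Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type}, Math. Ann. \textbf{365} (2016), 1425--1498.

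\bibitem{Z22} A. Zimmer, \emph{Subelliptic estimates from Gromov hyperbolicity}, Adv. Math. \textbf{402} (2022), Paper No. 108334.

\end{thebibliography}
\end{document}
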